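\documentclass{amsart}

\usepackage{amssymb, amsmath, amsfonts, amsthm}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rea}{\mathbb{R}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\eul}{\mathbb{X}}
\newcommand{\form}{\mathsf{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hC}{\hat{\mathcal{C}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
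\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\hn}{\hat{\nabla}}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Contact Path Geometries with Torsion]{Canonical Cartan Connections for Contact Path Geometries with Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A contact path geometry prescribes, on a contact manifold, one contact path in each contact direction. Canonical Cartan connections were known for two subclasses, the contact projective structures and the geometries with vanishing contact torsion. Here one is constructed for every contact path geometry and is characterized by explicit linear conditions on its curvature. This solves a problem left open by Fox. The connection specializes to both of the known ones, and it is regular, or normal, exactly when the contact torsion vanishes. It is obtained from a nonlinear version of the ambient connection of a contact projective structure. On a manifold of dimension $2n-1$ this ambient connection can be made Ricci flat to order $2n-1$ along the contact directions, and in general to no higher order.
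\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the local equivalence problem for contact path geometries. These are the curved analogues of the family of isotropic lines in the projectivization of a symplectic vector space. The homogeneous model is $G/Q$, where $G$ is the real symplectic group and $Q$ is the parabolic subgroup given by the first two nodes of the Dynkin diagram $C_{n}$.

For most structures modeled on a flag manifold, the theorems of N. Tanaka, \cite{Tanaka}, T. Morimoto, \cite{Morimoto}, and A. \v{C}ap and H. Schichl, \cite{Cap-Schichl}, supply a canonical regular, normal Cartan connection (see \cite{Cap-Slovak} for background and terminology). In dimension at least five a general contact path geometry is induced by no regular Cartan connection and by no normal one, so some other normalization has to be found. The main result below is such a normalization, valid for all contact path geometries in all dimensions.

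Throughout, $(M, H)$ is a smooth co-oriented contact manifold of dimension $2n-1 \geq 3$, and $\pi:\proj(H) \to M$ is its bundle of contact directions.
\begin{definition}
A \textbf{contact path geometry} on an open set $\C \subset \proj(H)$ is a line subbundle $W \subset T\C$ such that $\pi_{\ast}W_{\ell} = \ell$ for every $\ell \in \C$. Its \textbf{paths} are the projections to $M$ of the leaves of $W$. An \textbf{equivalence} is a co-orientation preserving contactomorphism whose lift to $\proj(H)$ matches the line subbundles. If $\C = \proj(H)$ and all the paths are unparameterized geodesics of a single affine connection, $W$ is a \textbf{contact projective structure}.
\end{definition}
\noindent
These notions are due to D. Fox, \cite{Fox-projective}, \cite{Fox-path}, who attached to $W$ a tensor, its \textbf{contact torsion}. Canonical Cartan connections have been constructed in two cases.

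The first is that of contact projective structures. Extending work of J. Harrison, \cite{Harrison}, and of \cite{Cap-Schichl}, Fox built for these a Ricci flat symplectic ambient connection, \cite[Theorem B]{Fox-projective}, and from it a Cartan connection, \cite[Theorem C]{Fox-projective}. The contact torsion is unrestricted, but the equations of the paths must be quadratic in the velocities. \v{C}ap and V. \v{Z}\'adn\'{\i}k, \cite{Cap-Zadnik}, later related this construction to chains and to a Fefferman-type construction.

The second is that of vanishing contact torsion. In dimension three this is no restriction, and the problem is that of third order ordinary differential equations, treated by S.-S. Chern, \cite{Chern}, and H. Sato and A. Yoshikawa, \cite{Sato-Yoshikawa}. In higher dimensions Fox, \cite{Fox-path}, showed that the general prolongation theorems apply when the contact torsion vanishes, and that otherwise a Cartan connection inducing $W$ is neither regular nor normal. In the introduction of \cite{Fox-path} he left open the problem of finding a curvature normalization and solving the equivalence problem in general. The later general theories known to me do not cover it: \cite{Cap} produces regular connections, \cite{Armstrong} treats non-regular geometries for gradings of depth two, and the finer invariants of conic connections in \cite{Cap-Neusser} require the vanishing of a characteristic torsion, which here is never zero.

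Both cases are special. Locally a contact path geometry depends on $2n-3$ functions on $\C$, one with vanishing contact torsion depends on a single such function, and a contact projective structure depends only on functions on $M$. The first theorem, which is elementary, says that the contact torsion can be prescribed freely.
\begin{theorema}
The contact torsion, $\Pi$, of a contact path geometry is a section of a vector bundle of rank $2n-4$ over $\C$ that depends only on the contact structure. There is a canonical bijection, $W \mapsto (W_{0}, \Pi)$, from the contact path geometries on $\C$ to the pairs consisting of a contact path geometry with vanishing contact torsion and an arbitrary section of this bundle.
\end{theorema}
\noindent
The normal Cartan connection of $W_{0}$ is thus an invariant of $W$, but it has different paths and does not determine $W$. To obtain a Cartan connection that induces $W$ itself, the ambient construction is extended to connections that depend on a direction.

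Let $\form$ be the bundle of positive contact covectors, with its symplectic form, $\Omega$, and Euler vector field, $\eul$. The function $r(y) = \Omega(\eul, y)$ on $T\form$ vanishes precisely on the vectors lying over $H$. A homogeneous nonlinear connection, $\hn$, on $\form$ has Christoffel symbols that depend on a tangent vector $y$. It is called \textbf{admissible} if it is invariant under the dilations of $\form$, $\hn\Omega = 0$, $\hn \eul$ is the identity, and $\eul$ inserts trivially into its torsion. Its horizontal curvature, $\sR_{IJK}{}^{L}$, has the two traces
\begin{equation}\label{traces}
\Ric_{I} = \sR_{IJK}{}^{J}y^{K}, \qquad S = \tfrac{1}{2}\Omega^{IJ}\sR_{IJKL}y^{K}y^{L}.
\end{equation}
Precise definitions are given in Section \ref{pathsection}.
\begin{theoremb}
Every contact path geometry, $W$, is induced by an admissible connection (an \textbf{ambient connection}) for which
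\begin{equation*}
\Ric = O(r^{2n-1}), \qquad S = O(r).
\end{equation*}
The Christoffel symbols of any two ambient connections of $W$ differ by $O(r^{2n-2})$. Furthermore:
\begin{enumerate}
\item If $W$ is a contact projective structure, the affine connection of \cite[Theorem B]{Fox-projective} is an ambient connection.
\item There is a torsion-free ambient connection if and only if the contact torsion vanishes.
\item For every $n \geq 2$ there are contact path geometries for which no ambient connection satisfies $\Ric = O(r^{2n})$.
\end{enumerate}
\end{theoremb}
\noindent
One consequence, Corollary \ref{subordinate}, is that $W$ extends canonically, to order $2n-1$, to a path geometry in the directions transverse to $H$.

Along $r = 0$ the ambient connection is unambiguous, and there its connection form is a Cartan connection. A $(\g, Q)$ Cartan connection over $\C$ is called compatible if it induces the given co-oriented contact structure; regularity is not required. Definition \ref{ndefined} gives four linear conditions that cut out a $Q$-submodule $\N \subset \Lambda^{2}(\g/\q)^{\ast}\tensor \g$.
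\begin{theoremc}
For every contact path geometry, $W$, on $\C$ there is a principal $Q$-bundle $\G \to \C$ with a compatible $(\g, Q)$ Cartan connection, $\eta$, that induces $W$ and has curvature in $\N$. Any other pair with these properties is isomorphic to $(\G, \eta)$ by a unique isomorphism covering the identity of $\C$. Furthermore:
\begin{enumerate}
\item Every $(\g, Q)$ Cartan geometry with curvature in $\N$ arises locally in this way.
\item The connection $\eta$ is regular if and only if it is normal, and this happens if and only if the contact torsion vanishes.
\item If $W$ is a contact projective structure, $\eta$ is the Cartan connection of \cite[Theorem C]{Fox-projective}, taken modulo the center $\{\pm 1\}$ of $G$.
\end{enumerate}
\end{theoremc}
\noindent
By (2) and the uniqueness of regular, normal connections, $\eta$ is also the connection of \cite{Fox-path} and \cite{Sato-Yoshikawa} in the cases treated there. So a single normalization covers both earlier constructions and all the remaining cases.

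Several ideas are borrowed. The conditions imposed on $\hn$, in particular the restriction of the second trace to the contact directions, are Fox's, transferred to the nonlinear setting, and so is the use of $\hn\eul$ to fix a gauge. Ambient connections go back to T.Y. Thomas, \cite{Thomas}; for direction dependent versions in ordinary path geometry see J. Douglas, \cite{Douglas}, and M. Crampin and D. Saunders, \cite{Crampin-Saunders}. The new difficulty is that $W$ provides data only on the hypersurface $r = 0$. It is met by a formal expansion off this hypersurface of the kind introduced by C. Fefferman and C.R. Graham, \cite{Fefferman-Graham}. The proof of Theorem B(3) adapts a commutator argument from \cite{GJMS}.

\section{Contact Path Geometries}\label{pathsection}
\subsection{Preliminaries and Notational Conventions}
Let $\rho:\form \to M$ be the bundle of positive contact covectors, $\alpha$ its tautological one-form, and $\Omega = d\alpha$. A number $a > 0$ acts on $\form$ by $a\cdot p = a^{2}p$, and $\eul$ is the generator of this action, so that $i(\eul)\Omega = 2\alpha$. (The ambient manifold of \cite{Fox-projective} is a double cover of $\form$.) Fix a $2n$-dimensional symplectic vector space, $(\V, \Omega)$, with a basis $e_{I}$. By the Darboux theorem, the part of $\form$ over a small open subset of $M$ is equivariantly symplectomorphic to an open cone in $\V$. Such an identification is called a \textbf{Darboux chart}. It gives coordinates $x^{I}$ on $\form$ and $(x^{I}, y^{I})$ on $T\form$, in which $\eul = x^{I}\partial_{I}$. Here $\partial_{I} = \partial/\partial x^{I}$, and $D_{I} = \partial/\partial y^{I}$.

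Indices are lowered and raised by $w_{J} = w^{I}\Omega_{IJ}$ and $w^{I} = \Omega^{IJ}w_{J}$. Thus $\Omega(z, w) = z_{I}w^{I} = -z^{I}w_{I}$, and
\begin{equation*}
r = x_{I}y^{I}, \qquad D_{I}r = x_{I}, \qquad \partial_{I}r = -y_{I}, \qquad D^{I}y_{I} = -2n.
\end{equation*}

Let $B$ be the group of transformations $(x, y) \mapsto (ax, bx + cy)$ of $T\form$, with $a > 0$ and $c \neq 0$. Its action does not depend on the chart. The map $\varpi(x, y) = [\rho_{\ast}y]$ makes the set where $y \notin \rea x$ a principal $B$-bundle over $\proj(TM)$, and $\proj(H)$ is the image of $r = 0$. Put $\hC = \varpi^{-1}(\C)$, and let $\U$ be a $B$-invariant open subset of this bundle that meets $r = 0$ exactly in $\hC$. It may be shrunk whenever convenient. The symbol $O(r^{k})$ stands for $r^{k}$ times something smooth, and $\doteq$ means equality on $\hC$.

A function on $\U$ or on $\hC$ has \textbf{type} $(p, q)$ if $f(ax, bx + cy) = a^{p}c^{q}f(x, y)$. Equivalently, $f$ is bihomogeneous of these degrees and $x^{I}D_{I}f = 0$. Then $D_{I}f$ has type $(p, q-1)$. The function $r$ has type $(1, 1)$. A \textbf{tensor} will mean a section of the pullback to $\U$ of a tensor bundle of $\form$. Let $\F(p, q)$ be the space of one-forms, $\phi_{I}$, in this sense, that have components of type $(p, q)$ and satisfy $x^{I}\phi_{I} = 0$. Functions of a given type and elements of $\F(p, q)$ are sections of vector bundles on $\varpi(\U)$. Hence they can be patched by partitions of unity, and extended from $\hC$ to $\U$.

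Put $\Delta = \partial_{I}D^{I}$ and $\{f, g\} = D_{I}f\,D^{I}g$. The following rules will be used repeatedly:
\begin{align}
\label{divrule} D^{I}(r^{k}\phi_{I}) &= r^{k}D^{I}\phi_{I} &&\text{if } x^{I}\phi_{I} = 0,\\
\label{bracketrule} \{r, f\} &= 0 &&\text{if } x^{I}D_{I}f = 0,\\
\label{laprule} \Delta(r^{k}f) &= k(2n + d + k - 1)r^{k-1}f + r^{k}\Delta f &&\text{if $f$ has total degree $d$}.
\end{align}
The first two follow from $D^{I}r = x^{I}$. The third follows by induction from $\Delta(rf) = (2n + x^{I}\partial_{I} + y^{I}D_{I})f + r\Delta f$.

Finally, fix a principal connection form, $\lambda$, on $\form$, so that $\lambda_{I}(x)$ is homogeneous of degree $-1$ and $x^{I}\lambda_{I} = 1$. Then $\bar{y}_{I} = y_{I} - \lambda_{J}y^{J}x_{I} + r\lambda_{I}$ lies in $\F(0, 1)$, and $D^{I}\bar{y}_{I} = 2-2n$. For $\nu$ of type $(-1, 1)$ Euler's identity gives $\bar{y}_{I}D^{I}\nu \doteq -\nu$, and so
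\begin{equation}\label{ybar}
D^{I}(\nu\bar{y}_{I}) \doteq -(2n-1)\nu.
\end{equation}

\subsection{Admissible Connections}
A \textbf{nonlinear connection} on $\U$ is a distribution complementary to the fibers of $T\form \to \form$ and invariant under $y \mapsto cy$. It is spanned by vector fields $\delta_{I} = \partial_{I} - N_{I}{}^{K}D_{K}$, with $N_{I}{}^{K}$ homogeneous of degree one in $y$. Its Berwald linearization is the connection
\begin{equation*}
\hn = d + \Gamma, \qquad \Gamma = \Gamma_{I}dx^{I}, \qquad \Gamma_{I}e_{J} = \Gamma_{IJ}{}^{K}e_{K}, \qquad \Gamma_{IJ}{}^{K} = D_{J}N_{I}{}^{K},
\end{equation*}
on the pullback of $T\form$ to $\U$. Since $N_{I}{}^{K} = \Gamma_{IJ}{}^{K}y^{J}$, the two will be identified. The torsion is $\hat{\tau}_{IJ}{}^{K} = \Gamma_{IJ}{}^{K} - \Gamma_{JI}{}^{K}$. The affine connections on $\form$ are those for which $\Gamma$ is independent of $y$.

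\begin{definition}
A nonlinear connection is \textbf{admissible} if it is invariant under the action of $\rea^{>0}$ on $\form$ and satisfies $\hn\Omega = 0$, $\hn\eul = dx$, and $i(\eul)\hat{\tau} = 0$.
\end{definition}

\begin{lemma}
In a Darboux chart, $\hn$ is admissible if and only if $N_{IK} = D_{K}h_{I}$ for some $h \in \F(-1, 2)$, which is then unique. The difference of the $h$ of two admissible connections does not depend on the chart.
\end{lemma}
\begin{proof}
The condition $\hn\Omega = 0$ says that $D_{J}N_{IK}$ is symmetric in $J$ and $K$. By Euler's identity this is equivalent to $N_{IK} = D_{K}h_{I}$ with $h_{I} = \tfrac{1}{2}N_{IK}y^{K}$. Then $\Gamma_{IJK} = D_{J}D_{K}h_{I}$. The other two conditions say that $x^{J}\Gamma_{IJK} = 0$ and $x^{I}\Gamma_{IJK} = 0$, which by homogeneity in $y$ mean $x^{J}D_{J}h_{I} = 0$ and $x^{I}h_{I} = 0$. Invariance means $h(ax, ay) = ah(x, y)$. The last claim holds because the difference of two nonlinear connections is a tensor.
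\end{proof}

Write $\F = \F(-1, 2)$, and let $\F_{0} \subset \F$ consist of the $\phi$ that at each point of $\hC$ are linear combinations of $x_{I}$ and $y_{I}$. The spray of an admissible connection is
\begin{equation}\label{spray}
\Xi = y^{I}\delta_{I} = y^{I}\partial_{I} - \gamma^{K}D_{K}, \qquad \gamma_{K} = D_{K}(y^{I}h_{I}) - h_{K}.
\end{equation}

\begin{lemma}\label{inducelemma}
The vectors $\varpi_{\ast}\Xi$ span a line field on $\varpi(\U)$ that restricts to a contact path geometry on $\C$, said to be \textbf{induced} by $\hn$. Every contact path geometry is induced by an admissible connection. Two admissible connections induce the same one if and only if their difference lies in $\F_{0}$.
\end{lemma}
\begin{proof}
Work first in a Darboux chart. Since $y^{K}\gamma_{K} = 2y^{I}h_{I}$, the map $h \mapsto \gamma$ is an automorphism of $\F$, with inverse
\begin{equation}\label{sprayinverse}
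h_{K} = \tfrac{1}{2}D_{K}(y^{I}\gamma_{I}) - \gamma_{K}.
\end{equation}
If $y^{I}\phi_{I} \doteq 0$, then on $\hC$ the form $D_{K}(y^{I}\phi_{I})$ is a multiple of $x_{K}$. So this automorphism and its inverse preserve $\F_{0}$.

The tangent space to an orbit of $B$ is spanned by $x^{I}\partial_{I}$, $x^{I}D_{I}$, and $y^{I}D_{I}$. Modulo this space, the differential of $(x, y) \mapsto (ax, bx + cy)$ sends $\Xi$ to $(a/c)\Xi$. Also $\Xi r = 0$. This proves the first claim. Two sprays give the same $W$ if and only if their difference is tangent to the orbits along $\hC$, which proves the last claim.

Given $W$, take a local section of $\varpi$ over $\C$. Along it choose vectors tangent to $\hC$ that project into $W$ and on which $dx = y$. They have the form \eqref{spray} with $x^{K}\gamma_{K} = 0$. Extending $\gamma$ to an element of $\F$ and using \eqref{sprayinverse} shows that $W$ is induced locally. As $\F_{0}$ is a module over the functions on $\varpi(\U)$, a partition of unity gives a global admissible connection inducing $W$.
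\end{proof}
\noindent
Thus the contact path geometries on $\C$ form an affine space over $\F/\F_{0}$, which acts by addition to $h$. The \textbf{flat model} is given by $h = 0$ on $\form = \V \smallsetminus \{0\}$.

\subsection{Contact Torsion}
Associate to an admissible connection the tensors
\begin{align*}
\tau_{IJ} &= \hat{\tau}_{IJK}y^{K} = D_{J}h_{I} - D_{I}h_{J}, \qquad t = \tfrac{1}{2}\Omega^{IJ}\tau_{IJ} = D^{I}h_{I},\\
\Pi_{J} &= y^{I}\tau_{IJ} = D_{J}(y^{I}h_{I}) - 3h_{J} = 3\gamma_{J} - D_{J}(y^{I}\gamma_{I}).
\end{align*}
Let $\F_{1} = \{\phi \in \F: y^{I}\phi_{I} \doteq 0\}$. Then $\Pi \in \F_{1}$, and $\F_{1}/\F_{0}$ is the space of sections of a bundle of rank $2n-4$ on $\C$. As noted above, $D_{J}(y^{I}\phi_{I}) \in \F_{0}$ for $\phi \in \F_{1}$. Hence
\begin{equation}\label{pichange}
\Pi(h + \phi) \equiv \Pi(h) - 3\phi \mod \F_{0} \qquad \text{for } \phi \in \F_{1}.
\end{equation}
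In particular the class of $\Pi$ in $\F_{1}/\F_{0}$ depends only on $W$. This class is the \textbf{contact torsion}. It is zero when $n = 2$.

\begin{proof}[Proof of Theorem A]
Let $W_{0}$ be induced by $h + \tfrac{1}{3}\Pi$. By \eqref{pichange} its contact torsion vanishes, and $(W_{0}, \Pi) \mapsto W_{0} - \tfrac{1}{3}\Pi$ is inverse to $W \mapsto (W_{0}, \Pi)$.
\end{proof}

\begin{lemma}\label{potential}
The contact torsion vanishes if and only if $W$ is induced by a torsion-free admissible connection. In a Darboux chart such a connection has $h_{I} = D_{I}F$ with $F$ of type $(-1, 3)$.
\end{lemma}
\begin{proof}
With $F = \tfrac{1}{3}y^{I}h_{I}$ one has $h_{J} + \tfrac{1}{3}\Pi_{J} = D_{J}F$. This connection is torsion-free, and it induces $W$ if $\Pi \in \F_{0}$. Conversely, $\hat{\tau} = 0$ implies $\Pi = 0$, and then $h_{J} = D_{J}F$.
\end{proof}
\noindent
In homogeneous coordinates this is the Hamiltonian form of the equations of a geometry without contact torsion that is given in \cite[(1.2)]{Fox-path}.

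\subsection{Curvature Identities}
Let $\mathcal{R} = d\Gamma + \Gamma \wedge \Gamma$ be the curvature of an admissible connection. Then $\mathcal{R}(D_{I}, D_{J}) = 0$, and the other components are the endomorphisms
\begin{equation*}
\sC_{IJ} = \mathcal{R}(D_{J}, \delta_{I}) = D_{J}\Gamma_{I}, \qquad \sR_{IJ} = \mathcal{R}(\delta_{I}, \delta_{J}) = \delta_{I}\Gamma_{J} - \delta_{J}\Gamma_{I} + [\Gamma_{I}, \Gamma_{J}].
\end{equation*}
For an endomorphism $A$ write $A_{KL} = \Omega(Ae_{K}, e_{L})$. Define $\Ric$ and $S$ by \eqref{traces}, and put
\begin{equation*}
R_{IJ} = \partial_{I}h_{J} - \partial_{J}h_{I} + \{h_{I}, h_{J}\}.
\end{equation*}
This is bihomogeneous of degrees $(-2, 2)$.

\begin{lemma}
There hold $\sC_{IJKL} = D_{J}D_{K}D_{L}h_{I}$, $\sR_{IJKL} = D_{K}D_{L}R_{IJ}$, and
\begin{gather}
\label{ricformula}\Ric_{I} = D^{J}R_{IJ} = \partial_{I}t - \Delta h_{I} + D^{J}\{h_{I}, h_{J}\},\\
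\label{sformula} S = \Omega^{IJ}R_{IJ} = 2\partial_{I}h^{I} + \{h_{I}, h^{I}\},\\
\label{ridentities} x^{I}R_{IJ} = 0, \qquad x^{K}D_{K}R_{IJ} = \tau_{IJ}, \qquad x^{K}D_{K}S = 2t,\\
\label{ricidentities} x^{I}\Ric_{I} = 0, \qquad D^{I}\Ric_{I} = 0, \qquad x^{K}D_{K}\Ric_{I} = -D_{I}t.
\end{gather}
The tensor $\sC_{IJKL}$ is annihilated by $x$ in every index, and by $y$ in each of its last three indices.
\end{lemma}
\begin{proof}
The statements about $\sC$ follow from $\Gamma_{IKL} = D_{K}D_{L}h_{I}$ and $h \in \F$. Note that $\delta_{I} = \partial_{I} + \{h_{I}, \cdot\}$, and that
\begin{equation*}
D_{K}D_{L}\{h_{I}, h_{J}\} = \{h_{I}, \Gamma_{JKL}\} - \{h_{J}, \Gamma_{IKL}\} + \Gamma_{IKM}\Gamma_{JL}{}^{M} + \Gamma_{ILM}\Gamma_{JK}{}^{M}.
\end{equation*}
The last two terms are $[\Gamma_{I}, \Gamma_{J}]_{KL}$. This gives the formula for $\sR$, and with Euler's identity it gives \eqref{ricformula} and \eqref{sformula}. Applying $\partial_{J}$ to $x^{I}h_{I} = 0$ and to $x^{K}D_{K}h_{I} = 0$ gives $x^{I}\partial_{J}h_{I} = -h_{J} = x^{I}\partial_{I}h_{J}$ and $x^{K}D_{K}\partial_{J}h_{I} = -D_{J}h_{I}$. These imply \eqref{ridentities}. Then \eqref{ricidentities} follows from \eqref{ridentities}, the skew-symmetry of $R_{IJ}$, and $D^{J}\tau_{IJ} = -D_{I}t$.
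\end{proof}

\section{Ambient Connection}
\subsection{Construction of the Ambient Connection}
An admissible connection is said to have \textbf{order} $k \geq 0$ if $\Ric = O(r^{k})$ and $t = O(r^{k+1})$. For $k \geq 1$ the second condition follows from the first. Indeed, \eqref{ricidentities} gives $D_{I}t = O(r^{k})$, so $t = y^{I}D_{I}t = r^{k}t'$ for some $t'$, and differentiating this shows $t' \doteq 0$.

Suppose that $k \geq 1$ and that $\hn$ has order $k-1$. Write $\Ric_{I} = r^{k-1}\varrho_{I}$ and $t = r^{k}\sigma$, and define
\begin{equation*}
E^{(k)}_{I} = (\varrho_{I} + k\sigma y_{I})|_{\hC}.
\end{equation*}
The next lemma shows that this one tensor controls both $\varrho$ and $\sigma$.

\begin{lemma}\label{errorlemma}
The tensor $E^{(k)}$ is the restriction of an element of $\F(-1-k, 2-k)$. If $k \neq 2n$, then $\hn$ has order $k$ if and only if $E^{(k)} = 0$.
\end{lemma}
\begin{proof}
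The function $\sigma$ has type $(-1-k, 1-k)$, and $\varrho$ is bihomogeneous of degrees $(-1-k, 2-k)$. By \eqref{ricidentities} and \eqref{divrule},
\begin{equation*}
x^{I}\varrho_{I} = 0, \qquad D^{I}\varrho_{I} = 0, \qquad x^{K}D_{K}\varrho_{I} \doteq -k\sigma x_{I}.
\end{equation*}
Hence $x^{I}E^{(k)}_{I} = 0$ and $x^{K}D_{K}E^{(k)}_{I} = 0$, which proves the first claim.

The form $\phi_{I} = \varrho_{I} + k\sigma(y_{I} + r\lambda_{I})$ extends $E^{(k)}$, satisfies $x^{I}\phi_{I} = 0$, and has
\begin{equation*}
D^{I}\phi_{I} \doteq k\big((k-1) - 2n + 1\big)\sigma = -k(2n-k)\sigma.
\end{equation*}
If $E^{(k)} = 0$, then $D^{I}\phi_{I} \doteq 0$ by \eqref{divrule}. So $\sigma \doteq 0$, and then $\varrho \doteq 0$. The converse is clear.
\end{proof}

In the next two lemmas a prime marks the quantities of the modified connection. All the modifications lie in $\F_{0}$, so they do not change $W$.

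\begin{lemma}\label{steplemma}
Let $\hn$ have order $k-1$, where $k \geq 1$, and let $\psi \in \F(-1-k, 2-k)$. Then $h' = h + r^{k}\psi$ has order $k-1$, and
\begin{equation*}
E'^{(k)} \doteq E^{(k)} - k(2n-k)\psi, \qquad S' = S + 2kr^{k-1}y^{I}\psi_{I} + O(r^{k}).
\end{equation*}
\end{lemma}
\begin{proof}
By \eqref{bracketrule}, $\{h'_{I}, h'_{J}\} - \{h_{I}, h_{J}\} = r^{k}q_{IJ}$, where
\begin{equation*}
q_{IJ} = \{\psi_{I}, h_{J}\} + \{h_{I}, \psi_{J}\} + r^{k}\{\psi_{I}, \psi_{J}\}.
\end{equation*}
Since $x^{J}q_{IJ} = 0$, \eqref{divrule} shows that the nonlinear terms in \eqref{ricformula} and \eqref{sformula} change by $O(r^{k})$. It also shows that $\sigma' = \sigma + D^{J}\psi_{J}$. As $\psi$ has total degree $1-2k$, \eqref{laprule} gives
\begin{equation*}
\Ric'_{I} = \Ric_{I} - kr^{k-1}\big(y_{I}D^{J}\psi_{J} + (2n-k)\psi_{I}\big) + O(r^{k}).
\end{equation*}
The terms containing $D^{J}\psi_{J}$ cancel in $E'^{(k)}$. Finally, $2\partial_{I}(r^{k}\psi^{I}) = 2kr^{k-1}y^{I}\psi_{I} + O(r^{k})$.
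\end{proof}

\begin{lemma}\label{slemma}
Let $\hn$ have order $1$, and let $\mu$ have type $(-2, 2)$. There is $\psi \in \F(-2, 1)$ such that $h'_{I} = h_{I} + \mu x_{I} + r\psi_{I}$ has order $1$. For every such $\psi$,
\begin{equation*}
S' \doteq S + \frac{4n(2n-3)}{2n-1}\,\mu.
\end{equation*}
\end{lemma}
\begin{proof}
First add only $\mu x_{I}$. This leaves $t$ unchanged. It changes $\{h_{I}, h_{J}\}$ by $x_{I}q_{J} - x_{J}q_{I}$, where $q_{J} = \{\mu, h_{J}\}$ satisfies $x^{J}q_{J} = 0$ and $x^{K}D_{K}q_{J} = 0$. Also $\Delta(\mu x_{I}) = D_{I}\mu + x_{I}\Delta\mu$. Therefore $\Ric_{I}$ changes by $-D_{I}\mu + x_{I}(D^{J}q_{J} - \Delta\mu)$, and $S$ changes by $2\partial_{I}(\mu x^{I}) = 4(n-1)\mu$.

The resulting connection has order $0$ and $y^{I}E^{(1)}_{I} \doteq -2\mu$. By Lemmas \ref{errorlemma} and \ref{steplemma}, adding $r\psi$ restores order $1$ if and only if $(2n-1)\psi \doteq E^{(1)}$, and such $\psi$ exist. On $\hC$ this changes $S$ by a further $2y^{I}\psi_{I} = -4\mu/(2n-1)$. The two changes add up to the stated multiple of $\mu$.
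\end{proof}

\begin{proof}[Proof of Existence in Theorem B]
By Lemma \ref{inducelemma} some admissible connection induces $W$. Adding $\tfrac{1}{2n-1}t\bar{y} \in \F_{0}$ to it gives a connection of order $0$, by \eqref{ybar}. Lemmas \ref{errorlemma} and \ref{steplemma} then give one of order $1$. For this connection $S|_{\hC}$ has type $(-2, 2)$, by \eqref{ridentities}, so Lemma \ref{slemma} gives a connection of order $1$ with $S \doteq 0$. Now for $k = 2, \dots, 2n-1$ in turn, add $r^{k}\psi$ with $k(2n-k)\psi \doteq E^{(k)}$. Each step raises the order by one and leaves $S|_{\hC}$ unchanged.
\end{proof}

Since $\Gamma_{IJK} = D_{J}D_{K}h_{I}$, the uniqueness in Theorem B is the case $m = 2n-1$ of the following proposition. The case $m = 2$ is needed for Theorem C.

\begin{proposition}\label{uniqueness}
Let $1 \leq m \leq 2n-1$. If two admissible connections induce $W$, have order $m$, and satisfy $S \doteq 0$, then $h' - h = O(r^{m+1})$.
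\end{proposition}
\begin{proof}
The difference lies in $\F_{0}$, so it can be written $\nu\bar{y}_{I} + \mu x_{I} + r\psi_{I}$, with $\nu$ of type $(-1, 1)$, $\mu$ of type $(-2, 2)$, and $\psi \in \F(-2, 1)$. By \eqref{ybar} and \eqref{divrule}, $0 \doteq t' - t \doteq -(2n-1)\nu$. So the first term can be absorbed into the third. Lemma \ref{slemma} then gives $\mu \doteq 0$, whence $h' - h = O(r)$. If $h' - h = r^{k}\psi$ with $1 \leq k \leq m$, then $E^{(k)}$ vanishes for both connections, and Lemma \ref{steplemma} gives $\psi \doteq 0$. The claim follows by induction.
\end{proof}

\subsection{Two Special Cases}\label{specialsection}
Let $\hn$ be an admissible affine connection on $\form$. A section of $\form$ determines a horizontal lift $X \mapsto \hat{X}$ and an affine connection $\bar{\nabla}_{X}Y = \rho_{\ast}\hn_{\hat{X}}\hat{Y}$ on $M$. For $Z = \hat{X} + f\eul$ one has $\rho_{\ast}\hn_{Z}Z = \bar{\nabla}_{X}X + 2fX$. So, as observed in \cite{Fox-projective}, the non-vertical geodesics of $\hn$ project to the unparameterized geodesics of $\bar{\nabla}$. In particular $\hn$ induces a contact projective structure, represented by $\bar{\nabla}$.

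\begin{proof}[Proof of Theorem B(1)]
The connection constructed in \cite[Theorem B]{Fox-projective} is invariant under the principal action, so it descends to $\form$. In the present terms that theorem asserts that it is an admissible affine connection, that $\sR_{IJK}{}^{J} = 0$, that $\Omega^{IJ}\sR_{IJKL}$ vanishes on $\ker\alpha$, and that $\bar{\nabla}$ represents $W$. Hence it induces $W$ and has $\Ric = 0$ and $S \doteq 0$.
\end{proof}

\begin{proof}[Proof of Theorem B(2)]
One implication is contained in Lemma \ref{potential}. For the other, start from a torsion-free admissible connection inducing $W$, given in a chart by $h_{I} = D_{I}F$. Then $t = 0$, so $S$ has type $(-2, 2)$, and
\begin{equation}\label{heavenly}
S = 2\Delta F + D_{I}D_{J}F\,D^{I}D^{J}F, \qquad \Ric_{K} = -\Delta D_{K}F + \{D^{J}D_{K}F, D_{J}F\}.
\end{equation}
Differentiating the first formula shows that $\Ric_{K} = -\tfrac{1}{2}D_{K}S$.

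Let $g$ have type $(-1-k, 3-k)$. The Hessian $D_{I}D_{J}(r^{k}g)$ is the sum of $r^{k}D_{I}D_{J}g$ and terms with a factor $x_{I}$ or $x_{J}$, while the Hessian of $2F + r^{k}g$ is annihilated by $x$. So replacing $F$ by $F + r^{k}g$ changes the quadratic term of $S$ by $O(r^{k})$. By \eqref{laprule} it changes $S$ by $2k(2n+1-k)r^{k-1}g + O(r^{k})$. Consequently the recursion
\begin{equation}\label{recursion}
F_{0} = F, \qquad F_{k} = F_{k-1} - \frac{r\,S(F_{k-1})}{2k(2n+1-k)} \quad (1 \leq k \leq 2n)
\end{equation}
gives $S(F_{k}) = O(r^{k})$. The corresponding changes of $h$ are independent of the chart and lie in $\F_{0}$. The connection given by $F_{2n}$ is torsion-free and has $S = O(r^{2n})$ and $\Ric = O(r^{2n-1})$.
\end{proof}

\begin{remark}
The operator giving $S$ in \eqref{heavenly} is the trace of Pleba\'nski's second heavenly system. It also governs the Ricci curvature of the null K\"ahler metrics of M. Dunajski, \cite{Dunajski}.
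\end{remark}

\subsection{Obstruction to Ricci Flatness}
For an ambient connection put $\mathcal{O} = E^{(2n)}$. By Proposition \ref{uniqueness}, and Lemma \ref{steplemma} with $k = 2n$, this \textbf{obstruction tensor} depends only on $W$. It vanishes if some ambient connection has $\Ric = O(r^{2n})$; in particular it vanishes for contact projective structures.

\begin{proof}[Proof of Theorem B(3)]
It suffices to find $W$ with $\mathcal{O} \neq 0$. In a Darboux chart take $f$ of type $(-1, 3)$ and apply \eqref{recursion} to $F = \epsilon f$. Both $F_{2n}$ and $\varsigma = r^{-2n}S(F_{2n})$ are polynomials in $\epsilon$ without constant term, and $\mathcal{O}_{I} \doteq -n\varsigma x_{I}$. Let $f + rf'$ and $g$ be their coefficients of $\epsilon$. Then $f'$ has total degree $0$, $g$ has total degree $-4n$, and
\begin{equation}\label{linearized}
2\Delta(f + rf') = r^{2n}g.
\end{equation}
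Iterating \eqref{laprule} gives
\begin{align*}
\Delta^{m}(rf') &= m(2n + 1 - m)\Delta^{m-1}f' + r\Delta^{m}f',\\
\Delta^{2n}(r^{2n}g) &\doteq \prod_{k = 1}^{2n}k(k - 2n - 1)\cdot g = ((2n)!)^{2}g.
\end{align*}
So applying $\Delta^{2n}$ to \eqref{linearized} yields $2\Delta^{2n+1}f \doteq ((2n)!)^{2}g$.

Fix a point $(x, y) \in \hC$ and a covector $\beta$ with $\beta_{I}x^{I} = 0$ and $\beta_{I}y^{I} = 1$. At this point $\beta_{I}dx^{I} + y_{I}dy^{I}$ annihilates the tangent space to the orbit of $B$. It is therefore the differential of a function $\zeta$ of type $(0, 0)$ vanishing at the point, and there $\partial_{I}\zeta\,D^{I}\zeta = 1$. Take $f = \zeta^{4n+2}f_{0}$, where $f_{0}$ has type $(-1, 3)$ and $f_{0}(x, y) = 1$. Then $\Delta^{2n+1}f(x, y) = (4n+2)!$, so $g(x, y) \neq 0$. Hence $\mathcal{O}(x, y) \neq 0$ for all but finitely many $\epsilon$.
\end{proof}

\subsection{Canonical Subordinate Path Geometries}
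By Lemma \ref{inducelemma}, an ambient connection defines a line field, that is, an ordinary path geometry, on a neighborhood of $\C$ in $\proj(TM)$. It is \textbf{subordinate} to $W$ in the sense that it restricts to $W$ on $\C$.
\begin{corollary}\label{subordinate}
The $(2n-1)$-jet along $\C$ of this path geometry depends only on $W$. For a contact projective structure it is the jet of the canonical subordinate projective structure of \cite{Fox-projective}.
\end{corollary}
\begin{proof}
Changing $h$ by $r^{2n}\psi$ changes $\gamma_{K}$ by $2nr^{2n-1}y^{I}\psi_{I}x_{K} + O(r^{2n})$, and $\varpi_{\ast}(x^{K}D_{K}) = 0$. The second claim follows from Theorem B(1), as the paths of that projective structure are the projected geodesics of Fox's ambient connection.
\end{proof}

\section{Canonical Cartan Connection}
\subsection{The Cartan Connection of an Admissible Connection}
Let $G = Sp(\V)$. Fix independent vectors $v_{1}, v_{2} \in \V$ with $\Omega(v_{1}, v_{2}) = 0$, and let $\V_{1} \subset \V_{2}$ be the flag they span. Let $P \subset G$ be the stabilizer of the ray through $v_{1}$, and $Q \subset P$ the stabilizer of $\V_{2}$. Let $\p' \subset \g$ be the stabilizer of $\V_{2}$, so that $\q = \p \cap \p'$.

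Let $\eta$ be a $(\g, Q)$ Cartan connection on a principal $Q$-bundle over $\C$, and put $\vartheta = \eta v_{1}$, a one-form with values in $\V$. Call $\eta$ \textbf{compatible} if at each point $\Omega(v_{1}, \vartheta)$ is the pullback of a positive contact covector on $M$. Say that $\eta$ \textbf{induces} $W$ if $\eta^{-1}(\p')$ projects onto $W$. This means that the leaves of $W$ develop into those of the flat model. The curvature function is $\kappa(A, A') = (d\eta + \eta\wedge\eta)(\eta^{-1}A, \eta^{-1}A')$.

Let $\G$ be the set of symplectic isomorphisms $u:\V \to T_{p}\form$, $p \in \form$, with $uv_{1} = \eul_{p}$ and $uv_{2} \in \hC$. In a Darboux chart it is an open subset of $G$, mapping onto $\hC$ by $(x, y) = (uv_{1}, uv_{2})$. Right multiplication by $Q$ does not depend on the chart, because the Jacobian of a change of chart is homogeneous of degree zero. It makes $\G$ a principal $Q$-bundle over $\C$. The connection form of an admissible connection restricts on $\G$ to
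\begin{equation}\label{etadefined}
\eta = u^{-1}du + u^{-1}\Gamma u.
\end{equation}
The form $\Gamma$ is pulled back from $\C$, since $\Gamma_{I}$ has type $(-1, 0)$ and $x^{I}\Gamma_{I} = 0$. Hence $\eta$ is equivariant and reproduces the generators of the action of $Q$. As $\Gamma x = 0$, one has $\vartheta = u^{-1}dx$. So a vector annihilated by $\eta$ is annihilated by $dx$, hence by $\Gamma$, hence by $du$. Thus $\eta$ is a Cartan connection. It is compatible because $\Omega(v_{1}, \vartheta) = 2\alpha$.

When computing at a point of $\G$, choose the chart so that $u$ is the identity there. Then $x = v_{1}$ and $y = v_{2}$, and $\eta^{-1}(A)$ projects to the vector $(Ax)^{I}\delta_{I} + (Ay)^{J}D_{J}$ on $\hC$. It follows that $\eta$ induces the same contact path geometry as $\hn$, and that
\begin{equation}\label{kappaformula}
\kappa(A, A') = (Ax)^{I}(A'x)^{J}\sR_{IJ} + \big((A'x)^{I}(Ay)^{J} - (Ax)^{I}(A'y)^{J}\big)\sC_{IJ}.
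\end{equation}
The form $\eta$ depends only on $h$ modulo $O(r^{3})$. So all ambient connections of $W$ give the same $\eta$, the \textbf{canonical Cartan connection} of $W$.

\subsection{Algebraic Characterization of the Curvature}
Identify $S^{2}\V$ with $\g$ by $(z \odot z')w = \Omega(z, w)z' + \Omega(z', w)z$. For $v \in \V$ with $\Omega(v, v_{1}) = 1$ define $s_{v}:\V \to \g$ by
\begin{equation*}
s_{v}(z) = v \odot z - \tfrac{1}{2}\Omega(z, v_{1})\,v\odot v.
\end{equation*}
With $c = \Omega(v, v_{2})$,
\begin{equation}\label{svalues}
s_{v}(z)v_{1} = z, \qquad s_{v}(z)v_{2} = cz + \Omega(z, v_{2} - cv_{1})v.
\end{equation}

\begin{definition}\label{ndefined}
The subspace $\N \subset \Lambda^{2}(\g/\q)^{\ast}\tensor\g$ consists of the $\kappa$ such that, for all $A, A' \in \g$ and all $v$ with $\Omega(v, v_{1}) = 1$:
\begin{enumerate}
\item[(N1)] $\Omega(\kappa(A, A')v_{1}, v_{1}) = 0$.
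\item[(N2)] If $A \in \p$, then $\kappa(A, A')$ annihilates $\V_{2}$.
\item[(N3)] For all $w \in \V$, the endomorphism $z \mapsto \kappa(A, s_{v}(z))w$ of $\V$ is trace-free.
\item[(N4)] For all $w \in \V_{2}$, $\Omega^{IJ}\Omega\big(\kappa(s_{v}(e_{I}), s_{v}(e_{J}))w, w\big) = 0$.
\end{enumerate}
\end{definition}
\noindent
If $q \in Q$ and $qv_{1} = av_{1}$, then $v' = aqv$ satisfies $\Omega(v', v_{1}) = 1$ and $s_{v'}(qz) = a\Ad(q)s_{v}(z)$. Hence each of the four conditions is $Q$-invariant, and $\N$ is a $Q$-submodule.

\begin{lemma}\label{nlemma}
The Cartan connection of an admissible connection satisfies (N1) and (N2). Its curvature takes values in $\N$ if and only if the admissible connection has order $2$ and $S \doteq 0$.
\end{lemma}
\begin{proof}
The endomorphisms $\sC_{IJ}$ annihilate $\V_{2}$. By \eqref{ridentities}, $x^{I}\sR_{IJ} = 0$ and $\sR_{IJKL}x^{K}x^{L} = x^{L}D_{L}\tau_{IJ} = 0$. So (N1) and (N2) follow from \eqref{kappaformula}.

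Put $A' = s_{v}(z)$ in \eqref{kappaformula} and take the trace in (N3). By \eqref{svalues}, the last term contributes
\begin{equation*}
-(Ax)^{I}\big(c\,\sC_{IJK}{}^{J}w^{K} + v^{J}\Omega(\sC_{IJ}w, y - cx)\big).
\end{equation*}
This is zero, because $\sC_{IJKL}$ is symmetric in its last three indices and is annihilated there by $x$ and $y$. The other two terms show that the trace equals
\begin{equation}\label{n3trace}
w^{K}\big((Ax)^{I}D_{K}\Ric_{I} + (Ay)^{J}D_{J}D_{K}t\big).
\end{equation}
This vanishes on $\hC$ if the connection has order $2$.

Conversely, assume (N3) at every point. Since $G$ acts transitively on independent isotropic pairs, $(Ax, Ay)$ is subject only to the relation $x_{J}(Ay)^{J} = y_{I}(Ax)^{I}$. So by \eqref{n3trace} there is $\beta_{K}$ on $\hC$ with
\begin{equation*}
D_{K}\Ric_{I} \doteq -\beta_{K}y_{I}, \qquad D_{J}D_{K}t \doteq \beta_{K}x_{J}.
\end{equation*}
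The symmetry of the second expression forces $\beta_{K} = \beta x_{K}$ for a function $\beta$. Then $\Ric_{I} = y^{K}D_{K}\Ric_{I} \doteq 0$, so the connection has order $1$. Writing $\Ric = r\varrho$ and $t = r^{2}\sigma$, the two equations become $\varrho_{I} \doteq -\beta y_{I}$ and $2\sigma \doteq \beta$. Thus $E^{(2)} = 0$, and since $2 \neq 2n$, Lemma \ref{errorlemma} shows that the order is $2$.

Finally, for $w = bx + cy$ the expression in (N4) is $w^{K}w^{L}D_{K}D_{L}S = 4bct + 2c^{2}S$, by \eqref{ridentities}. When $t \doteq 0$, (N4) is therefore equivalent to $S \doteq 0$.
\end{proof}

\subsection{Admissible Connections Induced by Cartan Connections}
Conditions (N1) and (N2) characterize the Cartan connections of the form \eqref{etadefined}. The starting point is that, by the structure equation, (N1) is equivalent to
\begin{equation}\label{dtheta}
d\big(\Omega(v_{1}, \vartheta)\big)(\xi, \xi') = 2\Omega(\vartheta(\xi), \vartheta(\xi')).
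\end{equation}

\begin{lemma}\label{gaugelemma}
Let $\eta$ be a compatible Cartan connection on a principal $Q$-bundle $\G' \to \C$ that induces $W$ and satisfies (N1). There is a unique isomorphism $\G' \to \G$ of principal bundles over $\C$ that carries $\vartheta$ to $u^{-1}dx$.
\end{lemma}
\begin{proof}
By compatibility there is a unique map $\chi:\G' \to \form$ over $M$ with $\Omega(v_{1}, \vartheta) = 2\chi^{\ast}\alpha$. If $qv_{1} = av_{1}$, then right translation by $q$ pulls $\vartheta$ back to $aq^{-1}\vartheta$, and so $\chi(u'q) = a\cdot\chi(u')$. By \eqref{dtheta}, $\chi^{\ast}\Omega = \Omega(\vartheta, \vartheta)$. This form has rank $2n$ and kernel $\ker\vartheta$. Hence at each $u' \in \G'$ there is a unique symplectic isomorphism $u:\V \to T_{\chi(u')}\form$ with $d\chi = u\circ\vartheta$.

The equivariance of $\chi$ gives $uv_{1} = \eul$. Take $A \in \p'$ with $Av_{1} = v_{2}$. Then $\eta^{-1}(A)$ projects to a non-zero vector of $W_{\ell}$, where $\ell \in \C$ is the base point of $u'$. So $\rho_{\ast}(uv_{2})$ spans $\ell$, and $u$ lies in the fiber of $\G$ over $\ell$. The transformation rules for $\chi$ and $\vartheta$ show that $u' \mapsto u$ is equivariant. It is thus an isomorphism, and it has the required property by construction. Any isomorphism with this property covers $\chi$, because $\Omega(v_{1}, u^{-1}dx) = 2\alpha$, and satisfies $d\chi = u \circ \vartheta$. So it is this one.
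\end{proof}

\begin{lemma}\label{realizelemma}
Let $\eta$ be a Cartan connection on $\G$ that has $\vartheta = u^{-1}dx$ and satisfies (N2). Over each Darboux chart, $\eta$ is the Cartan connection of an admissible connection.
\end{lemma}
\begin{proof}
Define $\Gamma$ by \eqref{etadefined}. It is the pullback of a $\g$-valued one-form on $\C$, and $\Gamma x = 0$. Regard it as a form on $\hC$. The curvature of $\eta$ is $u^{-1}\mathcal{R}u$ with $\mathcal{R} = d\Gamma + \Gamma\wedge\Gamma$, and differentiating $\Gamma x = 0$ gives $\mathcal{R}x = \Gamma \wedge dx$.

If $dx(\xi) = 0$, then $\eta$ takes values in $\p$ on the lifts of $\xi$. So by (N2), $\mathcal{R}(\xi, \xi')$ annihilates $x$ and $y$ for all $\xi'$. The condition on $x$ reads $\Gamma(\xi)dx(\xi') = 0$, so that $\Gamma(\xi) = 0$. Therefore $\Gamma = \Gamma_{I}dx^{I}$, where $\Gamma_{I}$ has type $(-1, 0)$ and $x^{I}\Gamma_{I} = 0$. The condition on $y$ now reads
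\begin{equation}\label{holonomic}
(w^{J}D_{J}\Gamma_{I})y = 0 \qquad \text{whenever } x_{J}w^{J} = 0.
\end{equation}

The map $(x^{I}, y^{I}) \mapsto (x^{I}, y^{I} + r\lambda^{I})$ is a $B$-equivariant retraction of a neighborhood of $\hC$ onto $\hC$. Extend $\Gamma_{I}$ by composing with it. Then \eqref{holonomic} gives $(D_{L}\Gamma_{IJK})y^{K} = -r(D_{L}\Gamma_{IJK})\lambda^{K}$. Put $h_{I} = \tfrac{1}{2}\Gamma_{IJK}y^{J}y^{K}$, an element of $\F$. Since $\Gamma_{IJK}$ is symmetric in $J$ and $K$,
\begin{equation*}
D_{L}h_{I} = \Gamma_{ILK}y^{K} + O(r^{2}), \qquad D_{J}D_{L}h_{I} = \Gamma_{ILJ} + O(r).
\end{equation*}
Hence $\eta$ is the Cartan connection of the admissible connection given by $h$.
\end{proof}

\begin{proof}[Proof of Existence and Uniqueness in Theorem C]
As $2n-1 \geq 2$, the canonical Cartan connection has curvature in $\N$ by Lemma \ref{nlemma}. Suppose given another compatible Cartan connection inducing $W$ with curvature in $\N$, and transport it to $\G$ by Lemma \ref{gaugelemma}. By Lemmas \ref{realizelemma} and \ref{nlemma}, over each Darboux chart it comes from an admissible connection that induces $W$, has order $2$, and has $S \doteq 0$. By Proposition \ref{uniqueness}, the $h$ of this connection agrees with that of an ambient connection modulo $O(r^{3})$. So the two Cartan connections are equal. The isomorphism is unique by Lemma \ref{gaugelemma}.
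\end{proof}

\begin{proof}[Proof of Theorem C(1)]
Let $(\G' \to \C', \eta)$ be any $(\g, Q)$ Cartan geometry with curvature in $\N$. For $A \in \p$ with $Av_{1} = av_{1}$, (N2) and the structure equation show that the Lie derivative of $\vartheta$ along $\eta^{-1}(A)$ is $(a - A)\vartheta$. Hence the $Q$-invariant distribution $\eta^{-1}(\p) = \vartheta^{-1}(\V_{1})$ is integrable. Let $M$ be a local leaf space of the resulting foliation of $\C'$.

At each point of $\G'$ the form $\vartheta$ identifies a tangent space of $M$ with $\V/\V_{1}$. This identification is multiplied by $\exp(s(a - A))$ under the time $s$ flow of $\eta^{-1}(A)$, and by a positive multiple of $q^{-1}$ under $q \in Q$. So the functional $\Omega(v_{1}, \cdot)$ defines a co-oriented hyperplane field $H$ on $M$, and $H$ is contact by \eqref{dtheta}. The line $\V_{2}/\V_{1}$ defines a map $\C' \to \proj(H)$ over $M$. Its derivative along the leaves is the natural isomorphism $\p/\q \to \Hom(\V_{2}/\V_{1}, \V_{1}^{\perp}/\V_{2})$, so it is a local diffeomorphism. Since $\p'v_{1} = \V_{2}$, it carries the projection of $\eta^{-1}(\p')$ to a contact path geometry. By construction $\eta$ is compatible and induces this geometry.
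\end{proof}

\begin{proof}[Proof of Theorem C(3)]
When $\C = \proj(H)$, $\G$ consists of all symplectic frames of $T\form$ with $uv_{1} = \eul$. This is the quotient by $\{\pm 1\}$ of the bundle in \cite[Theorem C]{Fox-projective}. The Cartan connection of that theorem is the one that induces Fox's ambient connection on $T\form$, so it is given by \eqref{etadefined}. The claim follows from Theorem B(1).
\end{proof}

\subsection{Regularity and Normality}
Identify $\g^{\ast}$ with $\g$ by the invariant form $\langle z\odot z', A\rangle = \Omega(Az, z')$, so that $\kappa$ takes values in $\Lambda^{2}\g\tensor\g$. Normality means $\partial^{\ast}\kappa = 0$, where the Kostant codifferential is the restriction of the map
\begin{equation*}
\partial^{\ast}(Z\wedge Z'\tensor A) = Z\tensor [Z', A] - Z'\tensor [Z, A] - [Z, Z']\tensor A
\end{equation*}
defined on all of $\Lambda^{2}\g\tensor\g$; see \cite{Cap-Slovak}. Let $d = 1$ if $n \geq 3$ and $d = \tfrac{1}{2}$ if $n = 2$. Give the subspaces $\V_{1} \subset \V_{2} \subset \V_{2}^{\perp} \subset \V_{1}^{\perp} \subset \V$ the filtration degrees $d+1$, $d$, $0$, $-d$, $-d-1$. This induces on $\g = S^{2}\V$ the filtration determined by $\q$, and regularity means that $\kappa$ has positive filtration degree.

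\begin{proof}[Proof of Theorem C(2)]
Put $e^{I} = \Omega^{IJ}e_{J}$, so that $\Omega(w, e^{I}) = w^{I}$, and put $X^{I} = x\odot e^{I}$ and $Y^{I} = y \odot e^{I}$. Then \eqref{kappaformula} becomes
\begin{equation}\label{kappatensor}
\kappa = \tfrac{1}{2}X^{I}\wedge X^{J}\tensor\sR_{IJ} + Y^{J}\wedge X^{I}\tensor\sC_{IJ}.
\end{equation}
From $[A, z\odot z'] = Az\odot z' + z\odot Az'$ one finds
\begin{align*}
[X^{I}, X^{J}] &= x^{J}X^{I} - x^{I}X^{J} + \Omega^{IJ}x\odot x,\\
[Y^{J}, X^{I}] &= y^{I}X^{J} - x^{J}Y^{I} + \Omega^{JI}x\odot y.
\end{align*}
An ambient connection has order $2$. So on $\hC$ the vector $\sR_{IJ}e^{J}$, whose components are $D_{L}\Ric_{I}$, vanishes. So do all traces of $\sC$, each being zero or a second derivative of $t$. Using also that $x^{I}\sR_{IJ}$, $x^{J}\sC_{IJ}$, $\sC_{IJ}x$, and $\sC_{IJ}y$ vanish gives
\begin{equation}\label{codiff}
\partial^{\ast}\kappa = -X^{I}\tensor\big((\sR_{IJ}x)\odot e^{J} + y^{J}\sC_{JI}\big) - \tfrac{1}{2}(x\odot x)\tensor\Omega^{IJ}\sR_{IJ}.
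\end{equation}
By \eqref{ridentities}, $(\sR_{IJ}x)_{L} = D_{L}\tau_{IJ}$, and so $\Omega(\sR_{IJ}x, y) = \tau_{IJ}$.

Let $A = s_{v}(y)$ and $A' = s_{v}(w)$, with $w \in \V_{2}^{\perp}$. Then \eqref{codiff} and \eqref{kappaformula} give
\begin{equation*}
\Omega\big((\partial^{\ast}\kappa)(A)y, w\big) = \Pi_{J}w^{J} = \Omega\big(\kappa(A, A')x, y\big).
\end{equation*}
The contact torsion vanishes exactly when $\Pi_{J}w^{J} = 0$ for all such $w$. The first equality shows that it vanishes if $\eta$ is normal. Suppose that $\eta$ is regular; it may be assumed that $n \geq 3$. Then $A$ and $A'$ have degrees $-1$ and $-2$, so $\kappa(A, A')$ has degree at least $-2$ and maps $x$ into $\V_{2}^{\perp}$. The second equality shows that the contact torsion vanishes.

Conversely, suppose that the contact torsion vanishes, and use the ambient connection given by \eqref{recursion}. Then $\sR_{IJ}x = 0$. The tensor $\sC$ is completely symmetric, so $y^{J}\sC_{JI} = 0$. Also $\Omega^{IJ}\sR_{IJKL} = D_{K}D_{L}S \doteq 0$, since $S = O(r^{2n})$. By \eqref{codiff}, $\eta$ is normal. Moreover, with its indices raised, $\sR$ lies in $\Lambda^{2}\V_{1}^{\perp}\tensor S^{2}\V_{1}^{\perp}$. This space has degree at least $-3d$, because $\V_{1}^{\perp}/\V_{2}^{\perp}$ is a line. Likewise $\sC$ lies in $S^{4}\V_{2}^{\perp}$. So the two terms of \eqref{kappatensor} have degrees at least $2(d+1) - 3d > 0$ and $2d+1 > 0$, and $\eta$ is regular.
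\end{proof}

\section{Applications}
\subsection{The Equivalence Problem}
\begin{corollary}
Two contact path geometries are locally equivalent if and only if their canonical Cartan connections are locally isomorphic. A contact path geometry is locally equivalent to the flat model if and only if $\kappa = 0$.
\end{corollary}
\begin{proof}
By the uniqueness in Theorem C, an equivalence lifts to a unique isomorphism of the Cartan geometries. Conversely, an isomorphism preserves $\eta^{-1}(\p)$ and $\Omega(v_{1}, \vartheta)$, so locally it covers a co-orientation preserving contactomorphism. It also preserves $W$. Since $\pi_{\ast}W_{\ell} = \ell$, the map it induces on $\C$ is the lift of this contactomorphism. For the flat model $\eta$ is the Maurer-Cartan form of $G$, and the last claim follows.
\end{proof}

\subsection{Recognizing Contact Projective Structures}
\begin{proposition}
A contact path geometry on $\proj(H)$ is a contact projective structure if and only if $\kappa(A, \cdot) = 0$ for all $A \in \p$.
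\end{proposition}
\begin{proof}
A contact projective structure has an affine ambient connection, for which $\sC = 0$. So the condition holds by \eqref{kappaformula}. Conversely, assume the condition. As $A$ ranges over the annihilator of $x$ in $\g$, $Ay$ ranges over $x^{\perp}$. So \eqref{kappaformula} shows that $\Gamma_{I}(x, \cdot)$ is constant on the connected set $x^{\perp}\smallsetminus\rea x$. These constant values define an admissible affine connection on $\form$. Its $h$ agrees on $\hC$ with that of the ambient connection, so it induces $W$. By the first paragraph of Section \ref{specialsection}, $W$ is a contact projective structure.
\end{proof}

\begin{example}
The following geometries belong to neither of the classes treated in \cite{Fox-projective} and \cite{Fox-path}, and their canonical connections can be written down. Let $n \geq 3$, and let $q^{1}, \dots, q^{n}$ be linear functions on $\V$ whose common kernel is Lagrangian. Write $q^{i}$ and $\dot{q}^{i}$ for their values on $x$ and $y$. The functions $w_{j} = q^{1}\dot{q}^{j} - q^{j}\dot{q}^{1}$, $j = 2, 3$, have type $(1, 1)$. On the set where $q^{1} > 0$ and $(w_{2}, w_{3}) \neq 0$ put
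\begin{equation*}
h_{I} = (q^{1})^{-4}f(w_{2}, w_{3})D_{I}w_{3},
\end{equation*}
where $f$ is any smooth function on $\rea^{2}\smallsetminus\{0\}$ with $f(cw) = c^{2}f(w)$. In every index, $h$ and all its derivatives lie in the isotropic span of the $dq^{i}$. So every contraction with $\Omega^{IJ}$ vanishes, and $\Ric = 0$ and $S = 0$. Thus $h$ is an ambient connection, and $\eta$ is given by \eqref{etadefined} with $\Gamma_{IJK} = D_{J}D_{K}h_{I}$. By Euler's identity,
\begin{equation*}
\Pi_{I} = (q^{1})^{-4}\frac{\partial f}{\partial w_{2}}\,(w_{3}D_{I}w_{2} - w_{2}D_{I}w_{3}).
\end{equation*}
Since $(w_{2}, w_{3}) \neq 0$, the span of the $dq^{i}$ meets that of $x_{I}$ and $y_{I}$ only in zero. Hence the contact torsion is non-zero wherever $\partial f/\partial w_{2} \neq 0$. For the same reason $\kappa(\p, \cdot) \neq 0$ wherever some third derivative of $f$ is non-zero, and near such a point the geometry is not the restriction of a contact projective structure.
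\end{example}

\end{document}
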